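\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oT}{{\mathbb T}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\ol}{\overline}
\newcommand{\reg}{{\rm reg}}
\newcommand{\git}{/\!\!/}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\TAut}{\operatorname{TAut}}

\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

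\begin{document}

\title[Symplectic automorphisms of framed quiver varieties]{On the symplectic automorphisms of instanton moduli spaces and of framed quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study the symmetries of the affine varieties
\begin{equation*}
N_{k,r,\tau}=\bigl\{(A,B,i,j)\in M_{k,k}^2\times M_{k,r}\times M_{r,k};\enskip [A,B]-ij=\tau\cdot 1\bigr\}\git GL(k,\cx)
\end{equation*}
and, more generally, of Nakajima's quiver varieties \cite{Nak}
\begin{equation*}
N_\lambda(v,w)=\Bigl\{\sum_{z\in Q}[z,z^\ast]-ij=\lambda\Bigr\}\git \prod_s GL(v_s,\cx).
\end{equation*}
Here $Q$ is any finite quiver, possibly with loops and multiple arrows. To each vertex $s$ are attached a dimension $v_s$, a framing dimension $w_s$ and a parameter $\lambda_s\in\cx$. The first family corresponds to the quiver with one vertex and one loop.

We write $N^\reg_\lambda(v,w)$ for the locus of stable and co-stable data. It is a symplectic manifold, and it is the whole variety if $\lambda$ is generic. For $\tau\neq0$, the space $N_{k,r,\tau}=N^\reg_{k,r,\tau}$ is the completed phase space of the Gibbons--Hermsen system \cite{GH}. The space $N^\reg_{k,r,0}$ is the moduli space of framed $SU(r)$-instantons of charge $k$.

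Following Crawley-Boevey \cite{CB}, one replaces the framing by an extra vertex and obtains a quiver $Q_w$. The group $\Aut_R(\cx\ol Q_w;c_w)$ of non-commutative symplectomorphisms of the path algebra of its double acts on $N_\lambda(v,w)$ \cite{Gin,BL}. So does the subgroup $\TAut$ generated by triangular automorphisms (see \S\ref{framed}).

For $r=1$ and $\tau\neq 0$, Berest and Wilson \cite{BW} proved that the action on $N_{k,r,\tau}$ is transitive. Kuyumzhiyan \cite{Ku}, building on \cite{BEE}, proved that it is {\em infinitely transitive}, that is, transitive on $m$-tuples of distinct points for every $m$. For $r=2$ and $\tau\neq0$, transitivity is the theorem of Bielawski and Pidstrygach \cite[Theorem 2]{BP}. Andrist and Huang \cite{AH} deduced from it the infinite transitivity of the group of all algebraic automorphisms, symplectic or not. For $r\geq3$ and $\tau\neq0$, Tacchella \cite{Tac} showed that the points of a certain dense open subset lie in one orbit. Bocklandt and Le Bruyn \cite{BL} conjectured transitivity for general quivers, for a larger group in which traces are allowed as coefficients. Chen, Eshmatov, Eshmatov and Tikaradze \cite{CEET} proved this for cyclic quivers with one framing arrow and generic $\lambda$.

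Our main result applies to every quiver, every dimension vector and every value of the parameter.

\begin{theorema}\label{main}
Suppose that
\begin{equation}\tag{$\ast$}\label{star}
w_s\geq1\ \text{ for every vertex $s$,\quad and\quad } w_s\geq2\ \text{ if there is a loop at $s$.}
\end{equation}
Then $\TAut$ acts infinitely transitively on $N^\reg_\lambda(v,w)$, for all $v$ and $\lambda$.
\end{theorema}

In particular, under \eqref{star} the Bocklandt--Le Bruyn conjecture holds for the smooth varieties $N_\lambda(v,w)=N^\reg_\lambda(v,w)$, and these are flexible in the sense of \cite{AFKKZ}. For instantons we can also treat different charges simultaneously, and describe all orbits on the singular space.

\begin{theorema}\label{instantons}
Let $r\geq2$ and $\tau\in\cx$.
\begin{itemize}
\item[(i)] For any $k_1,\dots,k_m\geq1$, the group $\TAut$ acts transitively on the set of $m$-tuples of pairwise distinct points in $N^\reg_{k_1,r,\tau}\times\dots\times N^\reg_{k_m,r,\tau}$.
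\item[(ii)] The orbits of $\TAut$ on $N_{k,r,0}$ are the strata $N^\reg_{l,r,0}\times S^\nu\cx^2$, where $0\leq l\leq k$, $\nu$ is a partition of $k-l$, and $S^\nu\cx^2$ is the set of $0$-cycles in $\cx^2$ with multiplicities $\nu$.
\end{itemize}
\end{theorema}

Some hypothesis on the framing is necessary, and a large total framing is not enough.

\begin{theorema}\label{counter}
Let $Q$ be of type $A_3$, with $v=(1,2,1)$, $w=(0,r,0)$, $r\geq2$, and let $\lambda$ be generic. Then the smooth variety $N_\lambda(v,w)$ carries a non-constant regular function which is invariant under $\Aut_R(\cx\ol Q_w;c_w)$, and also under the larger group of Bocklandt and Le Bruyn. Thus their conjecture is false in general.
\end{theorema}

We do not know whether the second condition in \eqref{star} is needed. Nor do we classify the framings for which transitivity holds. In particular, Theorem \ref{main} does not contain the results of \cite{BW,Ku,CEET}, which concern a single framing arrow.

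As in \cite{CEEF,CEET}, we prove transitivity by showing that every orbit is open. Those papers rely on generators of the coordinate ring, which we do not have for a general quiver. The triangular Hamiltonians generate the functions $jpi$, $p$ a path, only up to ``scalar parts", and we show that this ambiguity is produced by a family of Poisson derivations. These derivations come from Schedler's cobracket on necklaces \cite{Sch}. A degeneration argument then shows that none of them can be tangent to a quiver variety. The passage to several points uses interpolation, in the manner of \cite{AFKKZ,Ku}.

\section{The framed quiver and its tame automorphisms\label{framed}}

Let $\ol Q$ be the double of $Q$. We put $z^{\ast\ast}=z$, and $\varepsilon(z)=1$, $\varepsilon(z^\ast)=-1$ for $z\in Q$. In the path algebra $F=\cx\ol Q$, paths are composed from right to left, $e_s$ is the trivial path at $s$, and
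$$c=\sum_{z\in Q}[z,z^\ast]=\sum_{z\in\ol Q}\varepsilon(z)zz^\ast .$$
We record the framing by a finite set of {\em colours}. Each colour $a$ is placed at a vertex $s_a$, and there are $w_s$ colours at $s$. The quiver $Q_w$ has one more vertex $\infty$ and, for each colour, one more arrow $j_a:s_a\to\infty$. We write $i_a=j_a^\ast$ and $c_w=\sum_{z\in Q_w}[z,z^\ast]$. The group $\Aut_R(\cx\ol Q_w;c_w)$ consists of the automorphisms which fix $c_w$ and the algebra $R$ spanned by the trivial paths.

A {\em letter} is a nonzero linear combination of arrows of $\ol Q_w$ with a common source and a common target, and a {\em word} is a composable product of letters. Let $\omega$ be the skew form on the span of the arrows, given by $\omega(z,z^\ast)=\varepsilon(z)$ and $\omega(z,z')=0$ for $z'\neq z^\ast$. A set of letters is {\em isotropic} if $\omega$ vanishes on it.

\subsection{The varieties}
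Let $\sR(v)$ be the space of representations of $\ol Q_w$ with $V_s=\cx^{v_s}$ and $V_\infty=\cx$. A point of it is an $F$-module $V=\bigoplus V_s$ with vectors $i_a\in V_{s_a}$ and covectors $j_a\in V_{s_a}^\ast$. The matrix entries of letters have the Poisson brackets
\begin{equation}\{u_{kl},u'_{mn}\}=\omega(u,u')\delta_{kn}\delta_{lm},\label{entries}\end{equation}
and the moment map of $G_v=\prod GL(v_s,\cx)$ is $\mu=c-\sum_a i_aj_a$. We write $\xi_f=\{f,\cdot\}$ for the Hamiltonian vector field of $f$.

A representation is {\em stable} if the $i_a$ generate the $F$-module $V$. It is {\em regular} if, in addition, no nonzero submodule is annihilated by all the $j_a$. Equivalently, it is a simple representation of $\ol Q_w$. On the stable locus $G_v$ acts freely and $\mu$ is a submersion \cite{Nak}. We abbreviate
$$N=N_\lambda(v,w)=\mu^{-1}(\lambda)\git G_v,\qquad X=N^\reg_\lambda(v,w),$$
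and we assume that $X\neq\emptyset$. Then $X$ is a smooth symplectic open subset of $N$. By \cite[Theorems 1.2 and 1.3]{CB}, $N$ is irreducible, and it is a finite union of irreducible locally closed strata of even dimension, one of which is $X$. Hence $X$ is irreducible and $N\setminus X$ has codimension at least $2$.

\subsection{Tame automorphisms}
Let $L$ be an isotropic set of letters. A closed word $f=u_1\cdots u_n$ in $L$ defines an $R$-linear derivation of $\cx\ol Q_w$, given on arrows by
$$\theta_f(z)=\sum_{k=1}^n\omega(u_k,z)\,u_{k+1}\cdots u_nu_1\cdots u_{k-1}.$$
Here and below, an empty product is the appropriate trivial path. We extend this linearly in $f$. The derivation $\theta_f$ annihilates $c_w$ and $L$, and it maps arrows into the algebra generated by $R$ and $L$. Therefore $\Lambda(f):z\mapsto z+\theta_f(z)$ belongs to $\Aut_R(\cx\ol Q_w;c_w)$. By \eqref{entries}, the one-parameter group $\Lambda(\zeta f)$, $\zeta\in\cx$, acts on $X$ as the flow of the Hamiltonian $\tr f$.

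\begin{definition}
$\TAut$ is the group generated by all the $\Lambda(f)$.
\end{definition}

For one loop and $r=2$, this group is contained in the tame group of \cite{BP}.

For $p\in F$ we put $T_{ab}(p)=j_a\,p\,i_b$. This vanishes on all paths except those from $s_b$ to $s_a$.

\begin{definition}
The function $T_{ab}(p)$ is {\em elementary} if $a\neq b$ and $p$ is a word from $s_b$ to $s_a$, possibly of length zero, in an isotropic set of letters of $\ol Q$. A family of elementary functions is {\em compatible} if all their letters, including the $j_a$ and $i_b$, form an isotropic set. The subgroup of $\TAut$ generated by the flows of elementary functions is denoted by $\sG$.
\end{definition}

Since $\dim V_\infty=1$, a product of traces of closed words based at $\infty$ is the trace of the product. Hence $\TAut$ contains the flow of every polynomial in a compatible family.

We shall use the following facts from \cite[\S1]{AFKKZ}. Let a group be generated by connected algebraic groups acting on a variety. Then each orbit is a smooth irreducible locally closed subvariety, and its tangent spaces are spanned by the translates of the generating vector fields. In particular, all iterated brackets of these vector fields are tangent to the orbits.

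\section{The Poisson algebra of framed paths}

Let $\sE_n$ be the vector space with a basis of symbols $T_{ab}(p)$, where $p$ is a path of length $n$ from $s_b$ to $s_a$. Let $\sE=\bigoplus\sE_n$, and let $\sP$ be the symmetric algebra of $\sE$, graded by giving $\sE_n$ degree $n+2$. Every point of $\sR(v)$, or of $X$, defines a homomorphism $\sP\to\cx$. From \eqref{entries} we obtain, for words $p$ and $q$,
\begin{equation}\begin{split}
\{T_{ab}(p),T_{a'b'}(q)\}={}&\delta_{ab'}T_{a'b}(qp)-\delta_{a'b}T_{ab'}(pq)\\
&+\sum\omega(u,u')\,T_{ab'}(p'q'')\,T_{a'b}(q'p''),
\end{split}\label{bracket}\end{equation}
where the sum is over all factorisations $p=p'up''$, $q=q'u'q''$ with $u,u'$ among the letters of $p,q$.

The following is the usual realisation theory of rational series. By the {\em Hankel matrix} we mean the infinite matrix $\bigl(T_{ab}(pq)\bigr)$, with rows indexed by $(a,p)$ and columns by $(q,b)$.

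\begin{lemma}\label{realise}
\begin{itemize}
\item[(i)] A homomorphism $y:\sP\to\cx$ at which the Hankel matrix has finite rank is defined by a regular point of some $\sR(v')$. If $y$ annihilates all the elements
\begin{equation}T_{ab}(pcq)-\sum_d T_{ad}(p)T_{db}(q),\label{relation}\end{equation}
then $\mu=0$ at this point.
\item[(ii)] An element of $\sP$ which vanishes on every $\sR(v')$ is zero.
\item[(iii)] The functions $T_{ab}(p)$ separate the points of $X$, and their differentials span every cotangent space of $X$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Take the module $\bigoplus_bFe_{s_b}$, with generators $i_b$, and define linear forms on it by $j_a(q\,i_b)=y(T_{ab}(q))$. Let $V$ be its quotient by the largest submodule annihilated by all the $j_a$. This representation is regular, and $\dim V$ is the rank of the Hankel matrix. The value of \eqref{relation} on it is $j_ap\,\mu\,q\,i_b$, and so the vanishing of all these values forces $\mu=0$.

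(ii) By (i), we may prescribe arbitrary values on $\sE_0,\dots,\sE_n$, and zero on the remaining $\sE_l$.

(iii) At a given point, choose vectors $q_ki_{b_k}$ which form a basis of $V$, and covectors $j_{a_l}p_l$ which form a basis of $V^\ast$. The matrix $D=\bigl(T_{a_lb_k}(p_lq_k)\bigr)$ is then invertible. Wherever $D$ is invertible, the same vectors form a basis. In this basis an arrow $z$, the vector $i_b$ and the covector $j_a$ are given by
$$D^{-1}\bigl(T_{a_lb_k}(p_lzq_k)\bigr),\qquad D^{-1}\bigl(T_{a_lb}(p_l)\bigr),\qquad \bigl(T_{ab_k}(q_k)\bigr).$$
Thus, on this open set, the point is a regular function of finitely many $T_{ab}(p)$.
\end{proof}

By (ii), formula \eqref{bracket} makes $\sP$ a Poisson algebra. The bracket has degree $-2$, and no bracket has a constant term. Let $K\subset\sP$ be the Poisson ideal of elements which vanish on $X$, and let $\gr K$ be the span of their homogeneous parts of top degree.

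\begin{lemma}\label{core}
Let $M\subset\sP$ be a subspace with $\{\sP,M\}\subset M+K$. If all elements of $M$ vanish at one point $x\in X$, then $M\subset K$.
\end{lemma}
\begin{proof}
For $g\in M$ and $f_1,\dots,f_n\in\sP$, the function $\xi_{f_1}\cdots\xi_{f_n}g$ vanishes at $x$. The fields $\xi_f$ span $T_xX$, by Lemma \ref{realise}(iii). Hence $g$ vanishes to infinite order at $x$, and $X$ is irreducible.
\end{proof}

\begin{lemma}\label{origin}
If a homomorphism $y:\sP\to\cx$ annihilates $\gr K$ and all Poisson brackets, then $y(\sE)=0$.
\end{lemma}
\begin{proof}
The minors of the Hankel matrix of order greater than $\dim V$ are homogeneous elements of $K$. The element \eqref{relation} agrees on $X$ with $T_{ab}(p\lambda q)$, where $\lambda=\sum\lambda_se_s$, and this has lower degree. Thus both kinds of elements lie in $\gr K$, and $y$ is a point of $X'=N_0^\reg(v',w)$ for some $v'$. By Lemma \ref{realise}(iii), applied to $X'$, the Poisson tensor of $X'$ vanishes at $y$. As $X'$ is symplectic, $y$ is an isolated point. It is therefore fixed by the action of $\cx^\ast$ which rescales all arrows. This action has positive weights on $\sE$, and so $y(\sE)=0$.
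\end{proof}

\section{A family of Poisson derivations}

A {\em trace} is a linear form $\phi$ on $F$ with $\phi(pq)=\phi(qp)$. It vanishes on paths which are not closed. We say that $\phi$ has {\em degree} $n$ if it vanishes on paths of length other than $n$. For a trace $\phi$, define a linear map $\partial_\phi:F\to F$ by
$$\partial_\phi(u_1\cdots u_n)=\sum_{k<l}\omega(u_k,u_l)\,\phi(u_{k+1}\cdots u_{l-1})\,u_1\cdots u_{k-1}u_{l+1}\cdots u_n.$$
Let $\Delta_\phi$ be the derivation of the commutative algebra $\sP$ given on the basis of $\sE$ by
\begin{equation}\Delta_\phi T_{ab}(p)=\delta_{ab}\,\phi(p)+T_{ab}(\partial_\phi p).\label{Delta}\end{equation}
If $\phi$ has degree $n$, then $\Delta_\phi$ is homogeneous of degree $-(n+2)$. It annihilates $\sE_l$ for $l<n$, and on $\sE_n$ only the first term of \eqref{Delta} is present.

\begin{proposition}\label{Poisson}
$\Delta_\phi\{f,g\}=\{\Delta_\phi f,g\}+\{f,\Delta_\phi g\}$ for all $f,g\in\sP$.
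\end{proposition}
\begin{remark}
$\Delta_\phi$ is the necklace cobracket of \cite{Sch}, contracted with $\phi$, and the proposition is a form of its cocycle property. We give a direct proof.
\end{remark}
\begin{proof}
For given $f$ and $g$, the identity is linear in $\phi$ and involves finitely many values of $\phi$. Closed paths which are not rotations of one another have linearly independent traces on finite-dimensional $F$-modules. (By homogeneity, it suffices to compare paths of equal length. Each of these is detected by the module whose basis vectors are permuted cyclically along that path.) We may therefore assume that $\phi$ is the character of a finite-dimensional module $U$.

Consider representations of $\ol Q_w$ on $V\oplus U$, with $V_\infty=\cx$ as before, and write the arrows in block form. The diagonal blocks are a point $\rho\in\sR(v)$ and a representation $\rho'$ of $\ol Q$ on $U$. The blocks which leave $U$ and the blocks which enter $U$ have dual linear coordinates $y_\alpha$ and $y_\alpha^\ast$, with $\{y_\alpha,y_\beta^\ast\}=\delta_{\alpha\beta}$. The three groups of variables $\rho$, $\rho'$ and $(y,y^\ast)$ Poisson-commute with one another. A path from $\infty$ to $\infty$ enters $U$ as often as it leaves it. Hence every $f\in\sP$ has an expansion
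$$f=f(\rho)+\sum_{\alpha,\beta}f_{\alpha\beta}(\rho,\rho')\,y_\alpha y_\beta^\ast+(\text{terms of order $\geq4$ in $y,y^\ast$}).$$

We claim that $\sum_\alpha f_{\alpha\alpha}=(\Delta_\phi f)(\rho)$, where $\phi=\tr\rho'$. Both sides obey the Leibniz rule, so we may take $f=T_{ab}(p)$. The quadratic part is then a sum over single excursions into $U$. An excursion contributes to $\sum f_{\alpha\alpha}$ only if it enters and leaves through opposite arrows. The pair $j_a,i_b$ gives $\delta_{ab}\phi(p)$, and the pairs inside $p$ give $T_{ab}(\partial_\phi p)$. This proves the claim.

The matrix of the quadratic part of $\{f,g\}$ is
$$\bigl(\{f(\rho),g_{\alpha\beta}\}+\{f_{\alpha\beta},g(\rho)\}\bigr)\pm\bigl[(f_{\alpha\beta}),(g_{\alpha\beta})\bigr],$$
where the Poisson brackets are taken in $\rho$ alone. Taking the trace gives the required identity on every $\sR(v)$, and Lemma \ref{realise}(ii) completes the proof.
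\end{proof}

Put $h_a=T_{aa}(1)$. Let $S\subset\sE$ be the set consisting of
\begin{itemize}
\item[(a)] the elementary functions;
\item[(b)] the $h_a$, and the $T_{ab}(c)$ with $a\neq b$;
\item[(c)] the $T_{ab}(c^kq)$, $k\geq1$, where $T_{ab}(q)$ is elementary and $s_a\neq s_b$.
\end{itemize}

\begin{lemma}\label{kills}
If $\phi$ has positive degree, then $\Delta_\phi$ annihilates $S$.
\end{lemma}
\begin{proof}
For (a), $\partial_\phi$ vanishes on words in an isotropic set. For (b), $\phi(e_s)=0$, and hence also $\partial_\phi c=0$.

For (c), let $q=u_1\cdots u_n$ be any path ending at $s$, and consider $\partial_\phi(cq)$. Pairs of arrows inside $c$ contribute nothing, and pairs inside $q$ contribute $c\,\partial_\phi q$. The arrow $u_k$ can also be paired with $u_k^\ast$ in the terms $\varepsilon(u_k^\ast)u_k^\ast u_k$ and $\varepsilon(u_k)u_ku_k^\ast$ of $c$. These two pairs contribute
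$$\phi(u_1\cdots u_k)\,u_{k+1}\cdots u_n-\phi(u_1\cdots u_{k-1})\,u_k\cdots u_n .$$
The sum over $k$ telescopes, and so $\partial_\phi(cq)=c\,\partial_\phi q+\phi(q)e_s$. The last term vanishes when the endpoints of $q$ differ. In case (c) we therefore get $\partial_\phi(c^kq)=c^k\partial_\phi q=0$.
\end{proof}

\section{The Lie algebra generated by the elementary functions}

From here to the end of \S\ref{trans} we assume \eqref{star}. Up to sign, the linear part of \eqref{bracket} is the Lie bracket
$$[T_{ab}(p),T_{a'b'}(q)]=\delta_{a'b}T_{ab'}(pq)-\delta_{ab'}T_{a'b}(qp)$$
on $\sE$. Let $\sW=\bigoplus\sW_n$, $\sW_n\subset\sE_n$, be the Lie subalgebra generated by $S$.

\begin{lemma}\label{offdiag}
$T_{ab}(p)\in\sW$ for all $p\in F$ and all $a\neq b$.
\end{lemma}
\begin{proof}
We use induction on the length $n$ of $p$. For $n\leq1$ the function is elementary. Let $n\geq2$, and put $s=s_a$, $t=s_b$. Let $\eta$ be a linear form on the span of the paths of length $n$ from $t$ to $s$, such that $\eta(p)=0$ whenever $T_{ab}(p)\in\sW$. We must show that $\eta=0$.

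Call a path {\em split} if one of its $n-1$ interior vertices carries a colour $d\neq a,b$. Cutting the path there, we have $T_{ab}(p'p'')=[T_{ad}(p'),T_{db}(p'')]$. Hence $\eta$ vanishes on split paths. By \eqref{star}, a path is split if it visits a vertex other than $s$ and $t$. Furthermore,
$$\bigl[[T_{ab}(p_1),T_{ba}(q)],T_{ab}(p_2)\bigr]=T_{ab}(p_1qp_2+p_2qp_1).$$
Thus, if $p_1,p_2$ lead from $t$ to $s$, $q$ leads from $s$ to $t$, and all three are shorter than $n$, then
\begin{equation}\eta(p_1qp_2)=-\eta(p_2qp_1).\label{triple}\end{equation}

{\em The case $s=t$.} It remains to consider words in the loops at $s$. Let $n\geq3$, and take $q=e_s$ in \eqref{triple}. We see that $\eta$ changes sign when a word is rotated by one place, and also when it is rotated by two places. Hence $\eta=0$.

Let $n=2$. The bilinear form $\eta(uu')$ on the span of the loops vanishes whenever $\omega(u,u')=0$, by (a). It is therefore a multiple $\kappa\omega$ of $\omega$. The terms of $e_sc$ which are not products of loops are split. So (b) gives $2g\kappa=0$, where $g$ is the number of loops of $Q$ at $s$, and again $\eta=0$.

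{\em The case $s\neq t$.} A path containing a loop is split. Indeed, the vertex of the loop is an interior vertex, it carries at least two colours, and at most one of these is $a$ or $b$. It remains to consider paths which alternate between $t$ and $s$. Then $n=2m+1$, and $\eta$ is a form on $(Y\otimes Y')^{\otimes m}\otimes Y$, where $Y$ is spanned by the arrows from $t$ to $s$, and $Y'\simeq Y^\ast$ by their opposites.

Cut such a word into three blocks of odd length, and exchange the outer blocks. This is an odd permutation, and it lies in the group $S_{m+1}\times S_m$ which permutes the letters from $Y$ and from $Y'$ separately. By \eqref{triple}, it multiplies $\eta$ by $-1$. These exchanges generate $S_{m+1}\times S_m$, as the following three choices of block lengths show.
\begin{itemize}
\item The lengths $(1,1,n-2)$ rotate both sets of letters by one step. Since $m+1$ and $m$ are coprime, we obtain each of the two rotations separately.
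\item The lengths $(1,n-2,1)$ transpose the first and last letters from $Y$. With the rotation, this gives $S_{m+1}$.
\item For $m\geq3$, the lengths $(3,n-6,3)$ act on the letters from $Y'$ by transposing the first and the last. With the rotation, this gives $S_m$. For $m\leq2$ the rotation suffices.
\end{itemize}
Therefore $\eta$ factors through $\bigwedge^{m+1}Y\otimes\bigwedge^mY'$.

Let $\Omega\in Y\otimes Y'$ be the canonical element. By the Lefschetz decomposition, $\bigwedge^{m+1}Y\otimes\bigwedge^mY'$ is the sum of the spaces $\Omega^kP_k$, where $P_k$ is the primitive part of $\bigwedge^{m+1-k}Y\otimes\bigwedge^{m-k}Y'$. Each nonzero $P_k$ is an irreducible $GL(Y)$-module, and it is spanned by the images $\bar q$ of alternating words $q$ in isotropic sets of letters. Modulo split paths, $c^kq$ maps to $\pm\Omega^k\bar q$. By (a) and (c), $\eta(c^kq)=0$. Hence $\eta=0$.
\end{proof}

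\begin{proposition}\label{traces}
Let $n\geq1$, and let $\eta$ be a linear form on $\sE_n$ which vanishes on $\sW_n$. Then $\eta(T_{ab}(p))=\delta_{ab}\phi(p)$ for a trace $\phi$ of degree $n$.
\end{proposition}
\begin{proof}
Let $a\neq b$. By Lemma \ref{offdiag}, $\eta$ vanishes on $T_{ab}(p)$ and on
$$[T_{ab}(p),T_{ba}(q)]=T_{aa}(pq)-T_{bb}(qp).$$
Taking $q$ trivial, we see that for a closed path $p$ the number $\phi(p)=\eta(T_{aa}(p))$ does not depend on the choice of a colour $a$ at its base. Now let $q$ be an arrow. By \eqref{star} there are distinct colours at its two ends, and so $\phi(pq)=\phi(qp)$. Thus $\phi$, extended by zero to all other paths, is a trace.
\end{proof}

\section{Separation of points and of tangent vectors}

Let $\sA\subset\cx[X]$ be the Poisson subalgebra generated by the elementary functions, and let $\sA^+$ be the algebra generated by $\sA$ and the $h_a$. It is also a Poisson subalgebra, because
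\begin{equation}\{h_d,T_{ab}(p)\}=(\delta_{db}-\delta_{da})T_{ab}(p).\label{weight}\end{equation}

\begin{theorem}\label{separate}
The functions in $\sA^+$ separate the points of $X$, and their differentials span every cotangent space of $X$.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{rigid}
Let $\phi$ be a trace of degree $n$. Suppose that there is a linear map $D:\sP\to\sP$ such that $D(K)\subset K$ and $D-\Delta_\phi$ lowers degrees by more than $n+2$. Then $\phi=0$.
\end{lemma}
\begin{proof}
If $f\in K$ has top part $\bar f$, then $\Delta_\phi\bar f$ is either zero or the top part of $Df$. Hence $\Delta_\phi$ preserves $\gr K$. It is a locally nilpotent Poisson derivation, and so $\exp\Delta_\phi$ is a Poisson automorphism of $\sP$ which preserves $\gr K$.

The homomorphism $o:\sP\to\cx$ which takes the constant term annihilates $\gr K$ and all brackets. Therefore so does $y=o\circ\exp\Delta_\phi$, and Lemma \ref{origin} gives $y(\sE)=0$. On the other hand, $y(T_{aa}(p))=\phi(p)$ for every closed path $p$ of length $n$ at $s_a$. Every vertex carries a colour, and hence $\phi=0$.
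\end{proof}

\begin{proof}[Proof of Theorem \ref{separate}]
Let $\tilde\sA\subset\sP$ be the Poisson subalgebra generated by $S$. On $X$, the moment map equation gives
$$T_{ab}(cq)=\lambda_{s_a}T_{ab}(q)+\sum_{d:\,s_d=s_a}T_{ad}(1)\,T_{db}(q).$$
It follows that $S$, and hence $\tilde\sA$, restricts to $\sA^+$. We note three more properties of $\tilde\sA$.
\begin{itemize}
\item It contains $\sE_0$.
\item It is annihilated by $\Delta_\phi$ for every trace $\phi$ of positive degree, by Proposition \ref{Poisson} and Lemma \ref{kills}.
\item Every element of $\sW_n$ is the linear part of a homogeneous element of $\tilde\sA$. The other terms of that element are polynomials in $\sE_0,\dots,\sE_{n-1}$.
\end{itemize}

{\em Tangent vectors.} Let $\delta\in T_xX$ annihilate $\sA^+$. We view $\delta$ as a derivation $\sP\to\cx$ at the point $x$. We construct traces $\phi_n$ of degree $n=1,2,\dots$ such that
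$$\delta_n=\delta-x\circ(\Delta_{\phi_1}+\dots+\Delta_{\phi_n})$$
vanishes on $\sE_0,\dots,\sE_n$. Suppose that $\delta_{n-1}$ has been constructed, starting from $\delta_0=\delta$. It is a derivation at $x$ which annihilates $\tilde\sA$ and $\sE_0,\dots,\sE_{n-1}$. Hence it annihilates $\sW_n$, and Proposition \ref{traces} provides $\phi_n$.

The sum $D=\sum_n\Delta_{\phi_n}$ is finite on each element of $\sP$. It is a Poisson derivation, and $\delta=x\circ D$. The elements of $D(K)$ vanish at $x$, because $\delta$ is tangent to $X$. Moreover,
$$\{f,Dg\}=D\{f,g\}-\{Df,g\}\in D(K)+K\qquad\text{for } f\in\sP,\ g\in K.$$
Lemma \ref{core} gives $D(K)\subset K$. If some $\phi_n$ were nonzero, the first such trace would contradict Lemma \ref{rigid}. So $\delta$ annihilates $\sP$, and $\delta=0$ by Lemma \ref{realise}(iii).

{\em Points.} Let $x,x'\in X$ agree on $\sA^+$. We construct traces $\phi_n$ such that the homomorphism
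$$x_n=x\circ\exp\Delta_{\phi_1}\circ\dots\circ\exp\Delta_{\phi_n}$$
agrees with $x'$ on $\sE_0,\dots,\sE_n$. At each step $x_{n-1}$ and $x'$ agree on $\tilde\sA$ and on $\sE_0,\dots,\sE_{n-1}$. Hence they agree on $\sW_n$, and we apply Proposition \ref{traces} to the restriction of $x'-x_{n-1}$ to $\sE_n$.

A given element of $\sP$ is fixed by $\exp\Delta_{\phi_n}$ for all large $n$. So the infinite composition $\sigma$ is a well defined Poisson endomorphism of $\sP$, with $x'=x\circ\sigma$. It is bijective, because $\sigma-1$ lowers degrees. Thus $\sigma(K)$ is a Poisson ideal whose elements vanish at $x$, and $\sigma(K)\subset K$ by Lemma \ref{core}. If some $\phi_n$ were nonzero, the first such trace would contradict Lemma \ref{rigid}, with $D=\sigma-1$. So $\sigma=1$, and $x=x'$ by Lemma \ref{realise}(iii).
\end{proof}

\section{Infinite transitivity of $\TAut$ on $N^\reg_\lambda(v,w)$\label{trans}}

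In this section we prove Theorem \ref{main}. We may assume that $\dim X>0$.

\subsection{Transitivity}
The functions $h_a$ are the Hamiltonians of the torus $\oT$ which rescales each pair $i_a,j_a$ by inverse factors. We first show that this torus is not needed.

\begin{lemma}\label{units}
If a nowhere vanishing regular function $u$ on $X$ is an eigenvector of $\oT$, then it is $\oT$-invariant.
\end{lemma}
\begin{proof}
Since $N\setminus X$ has codimension at least $2$, both $u$ and $u^{-1}$ extend to the normalisation of $N$. It suffices to find a $\oT$-fixed point of $N$. The finitely many points above it are then fixed, and $u$ does not vanish there.

Let $Y$ be the quotient by $G_v$ of the set of pairs $(\rho,\zeta)\in\sR(v)\times\cx$ with $\rho$ stable and $\mu(\rho)=\zeta\lambda$. It is smooth, and $\zeta:Y\to\cx$ is a submersion. By \cite{King}, $Y$ is projective over the affine quotient $Y_0=\{\mu=\zeta\lambda\}\git G_v$. Let $\cx^\ast$ act with weight $1$ on $\rho$ and weight $2$ on $\zeta$. This action commutes with $\oT$ and contracts $Y_0$ to the origin. The image of $Y$ in $Y_0$ is closed, nonempty and invariant, so it contains the origin.

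The fibre over the origin is projective, and so it contains a $\oT$-fixed point $y$, by Borel's theorem. The invariant form $d\zeta$ is nonzero on $T_yY$, hence on $(T_yY)^\oT=T_y(Y^\oT)$. Thus there is a fixed point with $\zeta\neq0$ and, after rescaling, one with $\zeta=1$. Its image in $N$ is fixed.
\end{proof}

\begin{proposition}\label{transitive}
The group $\sG$ acts transitively on $X$. The functions in $\sA$ separate the points of $X$, and their differentials span every cotangent space.
\end{proposition}
\begin{proof}
The torus $\oT$ rescales the elementary functions, and so it normalises $\sG$. The Hamiltonian fields of $\sA^+$ are tangent to the orbits of $\sG\oT$. By Theorem \ref{separate} these orbits are open, and so $\sG\oT$ is transitive on $X$.

Let $Z$ be a $\sG$-orbit. Its stabiliser $\oT_0\subset\oT$ is a constructible, hence closed, subgroup. If $\oT_0\neq\oT$, choose a nontrivial character $\chi$ of $\oT/\oT_0$, and put $u=\chi(\gamma)$ on $\gamma Z$, for $\gamma\in\oT$. This defines a function on $X$ with constructible graph. It is therefore regular on a dense open subset and, by homogeneity, everywhere. This contradicts Lemma \ref{units}. Hence $Z=X$.

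The flow of an elementary function $f$ acts on $\sA^+$ by the locally finite sums $\sum_n\zeta^n\xi_f^n/n!$. Consequently, for $\psi\in\sG$, we have $\psi^\ast\sA=\sA$ and, by \eqref{weight}, $\psi^\ast h_a-h_a\in\sA$. The $\sG$-translates of the fields $\xi_f$ span the tangent spaces of the orbit $X$, and they are Hamiltonian fields of elements of $\sA$. Thus the differentials of $\sA$ span the cotangent spaces. In particular, the common level sets of $\sA$ are finite.

Suppose that $x$ and $x'$ agree on $\sA$, and put $d_a=h_a(x')-h_a(x)$. For every $\psi\in\sG$, the points $\psi x$ and $\psi x'$ also agree on $\sA$, and $h_a(\psi x')-h_a(\psi x)=d_a$. Choose $\psi$ with $\psi x=x'$. Then all the points $\psi^nx$ lie in one level set of $\sA$, and $h_a(\psi^nx)=h_a(x)+nd_a$. Hence $d_a=0$. So $x$ and $x'$ agree on $\sA^+$, and $x=x'$.
\end{proof}

\subsection{Moving several points}
Let $X_1,\dots,X_m$ be nonempty varieties $N^\reg_\lambda(v,w)$, with possibly different $v$. We write $\xi_g^{(l)}$ for the vector field on $\prod X_l$ which equals $\xi_g$ on the $l$-th factor and is zero on the others. Let $\sH\subset\TAut$ be a subgroup which contains $\sG$ and is generated by one-parameter groups $\Lambda(\zeta f)$. Let $Z\subset\prod X_l$ be an $\sH$-orbit.

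\begin{lemma}\label{local}
\begin{itemize}
\item[(i)] Let $g,f_1,\dots,f_n$ be a compatible family, such that $\sH$ contains the flows of all polynomials in it. Suppose that $(f_1,\dots,f_n)$ takes $m$ distinct values on the components of some point of $Z$. Then every $\xi_g^{(l)}$ is tangent to $Z$.
\item[(ii)] If $\xi_g^{(l)}$ is tangent to $Z$ for all $l$ and all elementary $g$, then $Z$ is open.
\item[(iii)] Let $m=2$, $X_1=X_2=X$, and let $Z$ be disjoint from the diagonal. Then some elementary function takes different values on the two components of some point of $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The values are distinct on a dense open subset of $Z$. At a point of this subset, choose a polynomial $P$ which equals $1$ at the $l$-th value, equals $0$ at the others, and has zero differential at all of them. The flow of $P(f_1,\dots,f_n)\,g$ preserves $Z$, and its velocity at this point is $\xi_g^{(l)}$. Tangency at the remaining points follows by continuity.

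(ii) Taking brackets and products, we see that $\xi_g^{(l)}$ is tangent to $Z$ for all $g\in\sA$. Now use Proposition \ref{transitive}.

(iii) The functions $g$ with $g(x)=g(x')$ for all $(x,x')\in Z$ form an algebra. It is stable under $\xi_f$ for every elementary $f$. If it contained all elementary functions, it would contain $\sA$, contrary to Proposition \ref{transitive}.
\end{proof}

Let $\sS$ be the set of elementary functions which do not vanish identically on $X$. They are not constant, since they have nonzero weights for $\oT$. We join two of them by an edge if they are compatible, or if their Poisson bracket is not identically zero on $X$.

\begin{lemma}\label{graph}
The graph $\sS$ is connected.
\end{lemma}
\begin{proof}
Call $T_{ab}(u)$ {\em short} if $u$ is a trivial path or a single letter with distinct endpoints.

We first show that every $f\in\sS$ is compatible with a short element of $\sS$. If $f$ has length zero, it is short itself. Otherwise write $f=T_{ab}(pu)$ with $u$ a letter. By \eqref{star}, there is a colour $d\neq b$ at the target of $u$. Formula \eqref{bracket} gives $\{T_{ad}(p),T_{db}(u)\}=-f$. Hence $T_{db}(u)$ belongs to $\sS$, and it is compatible with $f$. If $u$ is a loop, then $\{T_{dd}(u),T_{db}(1)\}=-T_{db}(u)$, and we use $T_{db}(1)$ instead.

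Next, let $g=T_{ab}(u)\in\sS$ be short, and put $g'=T_{ba}(u')$. Here $u'=u$ if $u$ is trivial, and otherwise $u'$ is a letter with $\omega(u,u')=1$. In the first case $\xi_gg'=h_b-h_a$ and $\xi_g^2g'=-2g$. In the second case \eqref{bracket} gives
\begin{align*}
\xi_gg'&=T_{bb}(u'u)-T_{aa}(uu')+h_ah_b,\\
\xi_g^2g'&=-2T_{ab}(uu'u)+2(h_b-h_a)g,\qquad\qquad \xi_g^3g'=-6g^2.
\end{align*}
In both cases $g'\in\sS$, and $g'$ is joined to $g$.

Finally, let $f=T_{a'b'}(u_1)$ be another short element. If $f$ is not compatible with $g$, then $a'=b$, or $b'=a$, or $u_1$ and $u$ are letters with opposite directions. If $f$ is not compatible with $g'$, then $a'=a$, or $b'=b$, or $u_1$ and $u$ are letters with the same direction. Each condition in the first list excludes each condition in the second, because $a\neq b$, $a'\neq b'$, and neither letter is a loop. So $f$ is compatible with $g$ or with $g'$.
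\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $\sH=\TAut$. First let $E\subset X\times X$ be the orbit of a pair of distinct points. Call $f\in\sS$ {\em sharp} if $f(x)-f(x')$ is not identically zero on $E$. We have two implications, for $f,g\in\sS$:
\begin{itemize}
\item[(1)] If $f$ is sharp and $g$ is compatible with $f$ (for instance $g=f$), then $\xi_g^{(1)}$ is tangent to $E$.
\item[(2)] If $\xi_g^{(1)}$ is tangent to $E$ and $\{g,f\}\neq0$, then $f$ is sharp.
\end{itemize}
The first is Lemma \ref{local}(i). For the second, the derivative of $f(x)-f(x')$ along $\xi_g^{(1)}$ is $\{g,f\}(x)$, and $E$ projects onto $X$.

Suppose that $\xi_g^{(1)}$ is tangent to $E$. Since $g$ is not constant and $\sG$ is transitive, $\{g,f\}\neq0$ for some $f\in\sS$. Then $f$ is sharp by (2), $\xi_f^{(1)}$ is tangent to $E$ by (1), and $g$ is sharp by (2). Together with (1) and (2), this shows that every neighbour of a sharp element is sharp. A sharp element exists, by Lemma \ref{local}(iii). By Lemma \ref{graph}, all elements of $\sS$ are sharp.

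Now let $Z\subset X^m$ be the orbit of an $m$-tuple of distinct points, and let $g\in\sS$. We apply the above to each pair of components. As $Z$ is irreducible, $g$ takes $m$ distinct values on the components of a generic point of $Z$. By Lemma \ref{local}(i) and (ii), $Z$ is open. The variety of $m$-tuples of distinct points of $X$ is irreducible, and so it is a single orbit.
\end{proof}

\section{The instanton moduli spaces}

We now prove Theorem \ref{instantons}. Here $Q$ has one loop $z$, with $z\mapsto A$ and $z^\ast\mapsto B$, and the colours are $1,\dots,r$. The elementary functions are the multiples of $T_{ab}(\ell^n)$, where $a\neq b$ and $\ell$ is a letter in the span of $z$ and $z^\ast$.

For part (i), a subgroup of $\TAut$ will suffice. Let $\sH$ be generated by $SL(2,\cx)$, acting on $(z,z^\ast)$, by $SL(r,\cx)$, acting on the framing, and by the flows of all polynomials in the compatible family $\{T_{12}(z^n)\}_{n\geq0}$. The two linear groups are generated by the $\Lambda(f)$ with $f$ quadratic. Up to scalar factors, they permute the families $\{T_{ab}(\ell^n)\}_{n\geq0}$ transitively. In particular $\sG\subset\sH$.

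\begin{proof}[Proof of Theorem \ref{instantons}(i)]
Let $Z$ be the $\sH$-orbit of an $m$-tuple of distinct points. We claim that any two components are distinguished, at some point of $Z$, by an elementary function. For equal charges this is Lemma \ref{local}(iii).

Let the charges be $k>k'$, and let $\mathbf 1\in\cx^k$ be the vector with all entries equal to $1$. By transitivity, we can move the component of charge $k$ to the point
\begin{gather*}
A=\diag(1,\dots,k),\qquad B_{ll}=0,\qquad B_{ll'}=\tau/(l'-l)\quad(l\neq l'),\\
i_1=-\tau\mathbf 1,\qquad j_1=\mathbf 1^T,\qquad i_2=\mathbf 1,
\end{gather*}
with all other $i_a,j_a$ equal to zero. This satisfies $[A,B]-ij=\tau\cdot1$, and it is regular because $i_2$ and $j_1$ are cyclic for $A$. At this point the determinant $\det\bigl(T_{12}(z^{l+l'})\bigr)_{0\leq l,l'<k}$ is the square of a nonzero Vandermonde determinant. On $N_{k',r,\tau}$ it vanishes identically. This proves the claim.

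Applying $SL(2,\cx)\times SL(r,\cx)$, we see that each family $\{T_{ab}(\ell^n)\}_{n\geq0}$ contains a function which distinguishes the two components. As $Z$ is irreducible, finitely many members of the family distinguish all the components of a generic point of $Z$. By Lemma \ref{local}(i) and (ii), $Z$ is open. The variety of tuples of distinct points is irreducible, and so it is a single orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{instantons}(ii)]
A point of $N_{k,r,0}$ is a semisimple representation. It is the direct sum of a regular representation of some charge $l$ and of simple $\cx[z,z^\ast]$-modules, that is, points of $\cx^2$. This gives the strata. Automorphisms of the path algebra preserve direct sums, simplicity and isomorphism of representations, and so they preserve each stratum.

The automorphisms $\Lambda(\zeta\ell^n)$ act on $\cx^2$ by shears. By Lagrange interpolation, they generate a group which is infinitely transitive on $\cx^2$, and hence transitive on $S^\nu\cx^2$. The generators of $\sG$ change the arrows by paths through $\infty$. Thus $\sG$ acts trivially on $S^\nu\cx^2$, while it is transitive on $N^\reg_{l,r,0}$.
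\end{proof}

\section{Unframed vertices}

We recall the conjecture of Bocklandt and Le Bruyn \cite[Conjecture 5.8]{BL}, following the account in \cite[Conjecture 1]{CEET}. Let $C$ be the polynomial algebra on the necklaces of $\ol Q_w$. The algebra $C\otimes\cx\ol Q_w$ has a natural trace with values in $C$. Its trace-preserving automorphisms which fix $R$ and $c_w$ act on the quiver varieties, and they form a group containing $\Aut_R(\cx\ol Q_w;c_w)$. The conjecture asserts that this group is transitive. We test it in the most favourable case, in which all representations are simple.

\begin{proof}[Proof of Theorem \ref{counter}]
Call the middle vertex $0$, and let the arrows of $Q$ be $x_1:1\to0$ and $x_2:2\to0$. We assume that $\lambda\cdot v'\neq0$ for all $0<v'\leq v$. A representation in $\mu^{-1}(\lambda)$ which is not regular has a nonzero submodule or quotient on which $c=\lambda$. Taking the trace shows that this is impossible. So $N=X$ is smooth.

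Let $\psi$ be an automorphism of $\mathbf A=C\otimes\cx\ol Q_w$ as above. The algebra $\mathbf A_0=e_0\mathbf Ae_0$ is the tensor product of $C$ with the free algebra on $x_1x_1^\ast$, $x_2x_2^\ast$ and the $i_aj_b$. It is a domain, and by comparing degrees we see that its only left invertible elements are the nonzero scalars.

For $l=1,2$, every path from $l$ to $0$ begins with $x_l$. Hence $e_0\mathbf Ae_l$ is a free left $\mathbf A_0$-module on $x_l$. The element $\psi(x_l)$ also generates this module, and so $\psi(x_l)=\kappa_lx_l$ with $\kappa_l\in\cx^\ast$. In the same way, $\psi(x_l^\ast)=\kappa_l'x_l^\ast$. Since $\psi$ fixes $e_lc_w=-x_l^\ast x_l$, we have $\kappa_l\kappa_l'=1$. Therefore the function
$$f=\tr\,(x_1x_1^\ast x_2x_2^\ast)$$
is invariant under $\psi$.

It remains to check that $f$ is not constant. For $\zeta\in\cx$, put
$$x_1=\begin{pmatrix}1\\0\end{pmatrix},\quad x_2=\begin{pmatrix}0\\1\end{pmatrix},\quad x_1^\ast=(-\lambda_1,\ \zeta),\quad x_2^\ast=(1,\ -\lambda_2).$$
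The equations $-x_l^\ast x_l=\lambda_l$ at the outer vertices hold. Since $r\geq2$, the $2\times2$-matrix $x_1x_1^\ast+x_2x_2^\ast-\lambda_0$ can be written as $\sum_ai_aj_a$. We obtain a point of $N$ at which $f=\zeta$.
\end{proof}

\begin{remark}
The simplest case left open by Theorems \ref{main} and \ref{counter} is a quiver with one vertex, at least two loops, and $w=1$. There are then no elementary functions, and one would have to work with the triangular automorphisms of the unframed quiver alone.
\end{remark}

\end{document}
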